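\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Fq}{\mathbb{F}_q}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title{The Forbidden Intersection Problem for Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a prime power, let $n\ge 2k$, and let $F$ be a family of $k$-dimensional subspaces of $\Fq^n$, no two of which meet in dimension exactly $t-1$. We show that if $(k-2t)n\ge Ct^2$, where $C$ is an absolute constant, then $|F|\le\qb{n-t}{k-t}$, and we determine the extremal families. This covers all $n\ge 2k$ when $t\le ck$, and all $k>2t$ when $n\ge Ck^2$. The condition is optimal up to the value of $C$, since the bound is false whenever $0<(k-2t)n\le t^2/4$. The result is a vector space analogue of the Frankl--F\"uredi theorem on the Erd\H{o}s--S\'os problem. The earlier general bound, due to Frankl and Graham (1985), is larger by a factor of at least $q^{t(k-t)}$. The proof builds on the iterated restriction argument that Keller, Lifshitz and Sheinfeld introduced for permutations.
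\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous work}

Let $V=\Fq^n$, let $\qb{V}{k}$ be the set of its $k$-dimensional subspaces, and let $\qb nk$ be their number. A family $F\subset\qb Vk$ is \emph{$t$-intersecting} if $\dim(A\cap B)\ge t$ for all $A,B\in F$, and \emph{$(t-1)$-avoiding} if $\dim(A\cap B)\ne t-1$ for all $A,B\in F$. The same terms are used for sets, with size in place of dimension. The \emph{forbidden intersection problem} asks how large a $(t-1)$-avoiding family can be, and in particular, when the answer is the same as for $t$-intersecting families.

\medskip\noindent\textbf{Families of sets.}
For $k$-subsets of an $n$-set, the problem goes back to Erd\H{o}s and S\'os~\cite{Erd76}. Frankl and F\"uredi~\cite{FF85} showed that the answer is $\binom{n-t}{k-t}$ when $k\ge 2t$ and $n$ is large in terms of $k$. Later works reached much smaller values of $n$, using the junta method when $t$ is fixed~\cite{EKeL,KL21} and spread approximations when $t$ grows~\cite{KZ}.

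\medskip\noindent\textbf{Permutations and linear maps.}
Keller, Lifshitz and Sheinfeld~\cite{KLS} solved the two-family version of the problem in $S_n$ for $t\le cn/\log n$, a range which is tight up to the constant. For linear maps, where one forbids a value of $\dim\ker(A-B)$, the case of fixed $t$ was treated by Ellis, Kindler and Lifshitz~\cite{EKiL}. Kelman, Lindzey and Sheinfeld~\cite{KeLiSh} recently obtained forbidden intersection theorems for matrix spaces in which $t$ grows with the dimension.

\medskip\noindent\textbf{Families of subspaces.}
By passing to annihilators, one may assume that $n\ge2k$. The \emph{star} $\St(T)$ consists of all $k$-subspaces that contain a given $t$-subspace $T$, and it has $\qb{n-t}{k-t}$ members. Hsieh~\cite{Hsieh} and Frankl and Wilson~\cite{FW86} proved that no $t$-intersecting family is larger. By a result of Tanaka~\cite{Tanaka}, the only other extremal families are the \emph{dual stars} $\qb Uk$ with $\dim U=2k-t$, in the case $n=2k$. Much is now known about the structure of large $t$-intersecting families as well (see~\cite{IK,LLWW}).

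Less is known about $(t-1)$-avoiding families. The modular intersection theorem of Frankl and Graham~\cite{FG85} gives $|F|\le\qb{n}{k-t}$ for $k\ge 2t-1$. For sets, the corresponding bound $\binom n{k-t}$ is asymptotically tight as $n\to\infty$. For subspaces, it exceeds the size of a star by a factor of at least $q^{t(k-t)}$, however large $n$ is. We are not aware of an earlier analogue of the Frankl--F\"uredi theorem, even for fixed $q,k,t$.

\subsection{Our results}

We determine, up to an absolute constant, the range in which stars are extremal.

\begin{thm}\label{thm:main}
There is an absolute constant $C>0$ with the following property. Let $q$ be a prime power, and let $n,k,t$ be positive integers with $n\ge2k$ and
\[
(k-2t)\,n\ \ge\ Ct^2 .
\]
Then every $(t-1)$-avoiding family $F\subset\qb Vk$ satisfies
\[
|F|\le\qb{n-t}{k-t}.
\]
Equality holds if and only if $F$ is a star, or $n=2k$ and $F$ is a dual star.
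\end{thm}

Thus, over every finite field, stars are extremal for all $n\ge2k$ if $t\le ck$, for $n\ge Ck/\delta$ if $t\le(\frac12-\delta)k$, and for $n\ge Ck^2$ if $k>2t$. The proof also gives the explicit sufficient condition $(k-2t)(n-k)\ge30k^2$.

\medskip\noindent\textbf{Tightness.}
The next example adapts a construction of Frankl~\cite{F83} for sets, with a rank-metric code in place of a Steiner system.

\begin{prop}\label{prop:example}
Let $n\ge2k$ and $k\ge t\ge1$. Put $m=n-k$ and $v=\min\{k-t,\lfloor\frac{m-t}2\rfloor\}$. If
\begin{equation}\label{eq:example}
(k-t+1)v\ \ge\ (k-2t+1)m+2,
\end{equation}
then some $(t-1)$-avoiding family in $\qb Vk$ is larger than a star.
\end{prop}

\begin{proof}
Let $r=k-t+1$. As $r\le m$, \eqref{eq:example} implies $v\ge k-2t+1$, and so $m-v\ge t+v\ge r$. By Delsarte~\cite{Del}, there is a set $\mathcal D$ of $q^{(m-v)(t+v-r)}$ matrices of size $(m-v)\times(t+v)$, any two of which differ by a matrix of rank greater than $r$. Take all $m\times k$ matrices whose upper left block lies in $\mathcal D$. The entries outside this block are covered by $v$ rows and $k-t-v$ columns, so two matrices with the same block differ by a matrix of rank less than $r$. Hence no difference has rank $r$, and the graphs of the matrices form a $(t-1)$-avoiding family. Its size is $q^{(t-1)m+rv}\ge4q^{(k-t)m}>\qb{n-t}{k-t}$.
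\end{proof}

If $0<(k-2t)n\le t^2/4$, then $t\ge 2$ and $v\ge t/2$, so the left side of \eqref{eq:example} is at least $t^2/2+t\ge 2(k-2t)n+2$, and \eqref{eq:example} holds. It also holds for every $n\ge 2k$ when $t+2\le k<2t$. Hence, for $k\ge t+2$ and $k\ne2t$, stars are extremal when $(k-2t)n/t^2\ge C$ and are not extremal when $(k-2t)n/t^2\le\frac14$.

\subsection{Our techniques}

The starting point is the main idea of~\cite{KLS}. There, a prescribed intersection is produced by a sequence of restrictions, each of which changes the intersection in a controlled way. Whenever a family ceases to be pseudorandom, it is repaired at a gain in density, and this bounds the total extent of the repairs. Hypercontractivity supplies the controlled steps, and spreadness rules out unwanted intersections at the end.

For $n=O(k)$ we adapt this scheme to linear maps, using the level-$d$ inequality of Evra, Kindler and Lifshitz~\cite{EvKL}. For large $n$, no argument about two arbitrary dense families can succeed. Indeed, colour the one-dimensional subspaces red and blue at random. The all-red and the all-blue $k$-subspaces meet only in $0$, yet the expected product of their densities is bounded below independently of $n$. In this range we run the process backwards, inside a single family. We start from a large intersection and lower it by one dimension at a time, and each obstruction to such a step again yields a gain.

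\subsection{Proof overview}

Let $F$ be $(t-1)$-avoiding and at least as large as a star. Most of the work goes into showing that $F$ contains a constant fraction of a star or of a dual star. We treat two ranges separately.

\begin{enumerate}
\item \emph{The range $n=O(k)$ (Sections~\ref{sec:global} and~\ref{sec:small}).} We view subspaces as graphs of linear maps. Given two global subfamilies, we restrict them in turn, creating no new agreements, until the same rows and columns are fixed in both. Hypercontractivity then produces the forbidden intersection, unless the original restrictions already force an intersection of dimension $t$. It follows that few stars and dual stars cover almost all of the family, and a descent argument reduces their number to one.

\item \emph{The range $(k-2t)(n-k)\ge30k^2$ (Section~\ref{sec:large}).} We work with \emph{kernels}, which are subspaces above which $F$ is spread out. A counting recursion finds kernels on which one can perform a random walk, changing one dimension in each step. The walk cannot cross the value $t-1$, and this forces most of a typical link of $F$ to be $t$-intersecting. A second walk then splits almost all of $F$ into parts of stars with disjoint shadows.
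\end{enumerate}

In Section~\ref{sec:main} we show that members outside the dominant star exclude more subspaces than they contribute.

\medskip\noindent\textbf{Related work.}
The alternating restrictions in Section~\ref{sec:global} and the final count in the first range follow~\cite{KLS}. Global hypercontractivity was applied to forbidden intersections of linear maps in~\cite{EKiL,KeLiSh}. Sections~\ref{sec:global} and~\ref{sec:small} are close in spirit to those works, and we do not claim that their consequences for matrices are new. Kernels, the removal of members with a face of low degree, and the use of disjoint shadows come from the $\Delta$-system method, as used in~\cite{FF85}. Spreadness for subspaces appears in~\cite{IK}. The main new ingredient is the recursion and the random walk of Section~\ref{sec:large}. They replace the passage to a homogeneous subfamily in~\cite{FF85} and lose only a factor $q^{O(k^2)}$, which is what gives the optimal dependence on $k-2t$.

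\subsection{Open problems}

We do not settle the boundary case $k=2t$.

\begin{question}
Are stars extremal when $k=2t$ and $n\ge Ct^2$?
\end{question}

A new competitor appears in this case. If $n$ and $t$ are even, the $t$-dimensional $\mathbb F_{q^2}$-subspaces of $\mathbb F_{q^2}^{n/2}$ form a $(t-1)$-avoiding family whose size is more than a quarter of the size of a star.

The exact location of the threshold also remains open. For $n=2k$, Proposition~\ref{prop:example} shows that stars are not extremal for $(\sqrt2-1+\delta)k\le t\le k-2$ and $k\ge k_0(\delta)$. We do not know whether $\sqrt2-1$ is the right constant.

\section{Preliminaries}

\subsection{Definitions and notations}

Throughout the paper,
\[
\ell=t-1,\qquad m=n-k\ge k,\qquad R=q^k,\qquad \Sigma=\qb{n-t}{k-t}.
\]
A \emph{point} is a subspace of dimension one, a \emph{hyperplane} of $A$ is a subspace of codimension one in $A$, and $[a]=\qb a1$. For a family $H$ of subspaces of the same dimension, $\mu(H)$ is its density among all subspaces of that dimension in the ambient space. We write $H(X)=\{A\in H:X\subset A\}$ and $H/X=\{A/X:A\in H(X)\}$. The \emph{shadow} $\partial_aH$ is the family of $a$-subspaces contained in members of $H$.

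The following standard estimates are used repeatedly. The constant $4$ comes from $\prod_{i\ge1}(1-q^{-i})>1/4$.
\begin{itemize}
\item We have $q^{b(a-b)}\le\qb ab<4q^{b(a-b)}$ and $\qb ab\le q^{ab}$. In particular, a star has density greater than $q^{-tm}/4$.
\item A space of dimension at most $k$ has fewer than $R$ points and at most $R^k$ subspaces.
\item A random subspace of codimension $a$ contains a given $b$-subspace with probability at most $q^{-ab}$, and meets it nontrivially with probability less than $q^{b-a}$.
\end{itemize}

\subsection{Shadows and intersecting families}

The three lemmas in this subsection use standard arguments, which we include for completeness.

\begin{lem}\label{lem:expansion}
If $H$ is a family of $b$-subspaces of an $N$-dimensional space, $\mu(H)=\alpha$, and $a\le b$, then
\[
\mu(\partial_aH)\ge\frac{\alpha}{\alpha+q^{a-b}(1-\alpha)}\ge\alpha .
\]
\end{lem}

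\begin{proof}
Let $D$ be the averaging operator from functions on $b$-subspaces to functions on $(b-1)$-subspaces. The Grassmann graph, in which two $b$-subspaces are adjacent if they share a hyperplane, has eigenvalues $\theta_i=q^{i+1}[b-i][N-b-i]-[i]$ for $0\le i\le\min\{b,N-b\}$, where $i=0$ corresponds to the constants~\cite[Section~9.3]{BCN}. So $D^*D$ has eigenvalues
\[
\frac{\theta_i+[b]}{[b][N-b+1]}=\frac{q^i[b-i][N-b-i+1]}{[b][N-b+1]}\le q^{-i}.
\]
Averaging $1_H$ down $b-a$ times gives a function supported on $\partial_aH$, with mean $\alpha$ and second moment at most $\alpha^2+q^{a-b}\alpha(1-\alpha)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is a shadow form of the bound of Frankl and Graham~\cite{FG85}. For sets, such a form is due to Frankl and F\"uredi~\cite{FF84}.

\begin{lem}\label{lem:rank}
If $H\subset\qb Vd$ is $\ell$-avoiding and $d>\ell$, then
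\[
|H|\le q^{d^2}q^{n\max\{d-2\ell-1,\,0\}}\,|\partial_\ell H| .
\]
\end{lem}

\begin{proof}
Put $r=d-\ell$. We first show that
\begin{equation}\label{eq:rank}
|H|\le|\partial_{r-1}H|\qquad\text{if } d\ge2\ell+1 .
\end{equation}
If $r=1$, then $\ell=0$, $d=1$, and this is trivial. Let $r\ge2$, and for $0\le i\le d$ put
\[
g(i)=\qb{i-\ell+r-1}{r-1}=\prod_{h=1}^{r-1}\frac{q^{i-\ell+h}-1}{q^h-1}.
\]
For fixed $i$ this is a polynomial in $q$ with integer coefficients. At a primitive $r$th root of unity it equals $1$ if $i=d$, and $0$ if $i\notin\{\ell,d\}$. So the matrix $(g(\dim(A\cap B)))_{A,B\in H}$ is congruent to the identity modulo the cyclotomic value $\Phi_r(q)>1$, and is therefore nonsingular.

On the other hand, $g(i)$ is a polynomial of degree $r-1$ in $q^i$, and hence a rational combination of the $\qb ih$ with $h\le r-1$. Thus every column is a combination of the functions $A\mapsto1\{X\subset A\}$ with $\dim X\le r-1$. Each of these is proportional to the sum of $1\{X'\subset A\}$ over the $(r-1)$-subspaces $X'\supset X$. So the rank is at most $|\partial_{r-1}H|$, which proves \eqref{eq:rank}.

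For $d\ge2\ell+1$ the lemma follows from $|\partial_{r-1}H|\le q^{n(r-1-\ell)}|\partial_\ell H|$. Otherwise, put $h=2\ell+1-d\le\ell$. For an $h$-subspace $P$, the family $H/P$ is $(\ell-h)$-avoiding and its members have dimension $2(\ell-h)+1$. By \eqref{eq:rank}, $|H(P)|$ is at most the number of members of $\partial_\ell H$ that contain $P$. Summing over $P$ gives $|H|\le\qb\ell h|\partial_\ell H|$.
\end{proof}

\begin{lem}\label{lem:nontrivial}
Let $t\le k'\le k$ and $m\ge2k$. If $H$ is a $t$-intersecting family of $k'$-subspaces of a $(k'+m)$-dimensional space, and no $t$-subspace lies in all its members, then $\mu(H)\le R^2q^{-(t+1)m}$.
\end{lem}

\begin{proof}
Let $U$ be a subspace of least dimension $\tau$ that meets every member in dimension at least $t$. Then $t+1\le\tau\le k'$. Each member contains one of the at most $R^{\tau-t}$ subspaces of $U$ of dimension $t$. If $\dim P<\tau$, then some $B\in H$ has $\dim(P\cap B)<t$, and every member of $H(P)$ contains a point of $B$ outside $P$. Branching $\tau-t$ times, we obtain at most $R^{2(\tau-t)}$ subspaces of dimension $\tau$ such that every member contains one of them. So $\mu(H)\le q^{-tm}(R^2q^{-m})^{\tau-t}$.
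\end{proof}

\subsection{Spreadness and kernels}

A subspace $Y$ is a \emph{kernel} of $F\subset\qb Vk$ if for every subspace $Z$ with $\dim Z\le k$ there is $A\in F(Y)$ with $A\cap(Y+Z)=Y$. Such an $A$ satisfies $A\cap Z=Y\cap Z$. This is the consequence of spreadness that we need: by a union bound, it holds if no point lies in more than a $1/R$ fraction of a nonempty family $F/Y$. Members of $F$ are kernels of $F$, and so are the kernels of its subfamilies.

We call $(X,Y)$ a \emph{minimal pair} if $Y$ is inclusion-minimal among the kernels that contain $X$. Part (b) below is the branching argument of Erd\H{o}s and Lov\'asz~\cite{EL}.

\begin{lem}\label{lem:kernels}
Let $F\subset\qb Vk$.
\begin{enumerate}
\item[(a)] If $F$ is $\ell$-avoiding, then any two kernels $Y,Y'$ satisfy $\dim(Y\cap Y')\ne\ell$.
\item[(b)] For every $X$ and $i\ge0$ there are at most $R^i$ minimal pairs $(X,Y)$ with $\dim(Y/X)=i$.
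\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $A\in F(Y)$ with $A\cap Y'=Y\cap Y'$, and then $A'\in F(Y')$ with $A'\cap A=Y'\cap A$. Then $A\cap A'=Y\cap Y'$.

(b) We use induction on $i$, the case $i=0$ being clear. For $i\ge1$ we may assume that $X$ is not a kernel. Let $Z$ witness this, and let $(X,Y)$ be a minimal pair. Choose $A\in F(Y)$ with $A\cap(Y+Z)=Y$. Then $Y\cap(X+Z)=A\cap(X+Z)\ne X$. So $Y\supset X^+$ for one of the fewer than $R$ points $X^+/X$ of $(X+Z)/X$, and $(X^+,Y)$ is again a minimal pair.
\end{proof}

\subsection{Restrictions and globalness}

Given $V=K\oplus W$ with $\dim K=k$, the $k$-subspaces complementary to $W$ are the graphs of the maps in $\Hom(K,W)$. We call this set a \emph{chart}, and identify maps with their graphs. The graphs of $A$ and $B$ meet in dimension $\dim\ker(A-B)$.

For subspaces $P\subset K$, $Q\subset W^*$ and a map $M$, the \emph{restriction of type $(P,Q)$} through $M$ is
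\[
\rho=\{A: A|_P=M|_P,\ A^*|_Q=M^*|_Q\}=M+\Hom(K/P,Q^\perp).
\]
The type is part of the data, and the \emph{order} of $\rho$ is $|\rho|=\dim P+\dim Q$. A \emph{refinement} of $\rho$ is a restriction $\rho'\subset\rho$ whose type $(P',Q')$ satisfies $P'\supset P$ and $Q'\supset Q$. We write $\mu_\rho(G)=|G\cap\rho|/\#\rho$.

Put $\gamma=q^{k/100}$. A set $G\subset\rho$ is \emph{global in $\rho$} if $\mu_{\rho'}(G)\le\gamma^{|\rho'|-|\rho|}\mu_\rho(G)$ for every refinement $\rho'$. To \emph{globalize} a nonempty set $G\subset\rho$, choose a refinement $\rho'$ that maximizes $\gamma^{-|\rho'|}\mu_{\rho'}(G)$. Then $G\cap\rho'$ is global in $\rho'$, and
\begin{equation}\label{eq:globalize}
1\ge\mu_{\rho'}(G)\ge\gamma^{|\rho'|-|\rho|}\mu_\rho(G).
\end{equation}

\subsection{Hypercontractivity for global functions of linear maps}

Fix a nontrivial additive character $\psi$ of $\Fq$. The characters of $\Hom(K,W)$ are the functions $A\mapsto\psi(\tr(YA))$ with $Y\in\Hom(W,K)$. We write $f^{=d}$ for the projection of $f$ to the span of those with $\rk Y=d$. Norms are taken with respect to the uniform probability measure. The following level-$d$ inequality is the only deep result that we import.

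\begin{thm}[Evra, Kindler and Lifshitz~\cite{EvKL}]\label{thm:level}
There is an absolute constant $C_1$ such that the following holds for all $q$ and all finite-dimensional $\Fq$-spaces $K,W$. Let $d\ge1$, and let $f$ be the indicator of a subset of $\Hom(K,W)$ that has density at most $\eta$ in every restriction of order at most $d$. Then for every power of two $p\ge4$,
\[
\|f^{=d}\|_2^2\le q^{C_1d^2p}\,\eta\,\mathbb E[f]^{1-2/p}.
\]
\end{thm}

We also need a crude bound on the eigenvalues of the bilinear forms scheme, whose exact values were found in~\cite{Del}.

\begin{lem}\label{lem:eigen}
Let $X$ be a uniformly random $m'\times k'$ matrix of rank $h\ge1$, and let $Y$ be a $k'\times m'$ matrix of rank $d\ge1$. Then $|\mathbb E\,\psi(\tr(YX))|\le8q^{-h\min\{d,h\}/4}$.
\end{lem}

\begin{proof}
Write $X=X_1X_2$, where $X_1,X_2$ are independent uniform matrices of rank $h$ and of sizes $m'\times h$ and $h\times k'$. Fix $X_1$, and let $e=\rk(YX_1)$. After a change of bases, the conditional expectation is the average of $\psi(v_{11}+\dots+v_{ee})$ over linearly independent $v_1,\dots,v_e\in\Fq^{k'}$. The sum of $\psi(v_{ee})$ over the admissible $v_e$ is $-q^{e-1}$ if the $e$th coordinates of $v_1,\dots,v_{e-1}$ all vanish, and is $0$ otherwise. By induction, the sum over all tuples is $(-1)^eq^{\binom e2}$. So the average has absolute value at most $4q^{\binom e2-ek'}\le4q^{-eh/2}$.

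Let $g=\min\{d,h\}$, and let $e_0$ be the largest integer below $g/2$. For $e>e_0$ the last bound is at most $4q^{-gh/4}$. If $e\le e_0$, then some $(d-e_0)$-subspace of the row space of $Y$ annihilates the image of $X_1$. This has probability at most $\qb d{e_0}q^{-h(d-e_0)}\le4q^{-(h-e_0)(d-e_0)}\le4q^{-gh/4}$.
\end{proof}

\section{Global Families Attain the Forbidden Intersection}\label{sec:global}

In this section and the next we assume that
\begin{equation}\label{eq:range1}
k\le m\le60k,\qquad 1\le t\le ck,
\end{equation}
where $c>0$ is a sufficiently small absolute constant. In particular, $k\ge1/c$ is large. We work in a chart, and put
\[
\mu_0=q^{-2tm},\qquad s=13000\,t,\qquad t^*=t+m-k .
\]
A \emph{piece} is a pair $(G,\rho)$ such that $G$ is global in $\rho$, $\mu_\rho(G)\ge\mu_0$, and $|\rho|\le s$. Since $\gamma^{12000t}\ge1/\mu_0$, \eqref{eq:globalize} shows that every set of density at least $\mu_0$ in the chart contains a piece of order at most $12000t$.

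For restrictions $\rho_1,\rho_2$ of types $(P_1,Q_1),(P_2,Q_2)$, choose $M_i\in\rho_i$ and define
\begin{align*}
a(\rho_1,\rho_2)&=\dim\bigl(P_1\cap P_2\cap\ker(M_1-M_2)\bigr),\\
b(\rho_1,\rho_2)&=\dim\bigl(Q_1\cap Q_2\cap\ker(M_1-M_2)^*\bigr).
\end{align*}
These numbers do not depend on the choice of $M_1,M_2$. If $a\ge t$ or $b\ge t^*$, then $\dim\ker(A_1-A_2)\ge t$ for all $A_i\in\rho_i$. We show that for pieces, these are the only obstructions to an intersection of dimension $\ell$.

\begin{prop}\label{prop:cross}
Let $(G_1,\rho_1)$ and $(G_2,\rho_2)$ be pieces with $a(\rho_1,\rho_2)<t$ and $b(\rho_1,\rho_2)<t^*$. Then $\dim\ker(A_1-A_2)=\ell$ for some $A_1\in G_1$ and $A_2\in G_2$.
\end{prop}

\subsection{Restrictions of the same type}

\begin{lem}\label{lem:sametype}
Let $\rho_1,\rho_2$ have the same type $(P,Q)$ and order at most $k/10$, and suppose that $a=a(\rho_1,\rho_2)<t$ and $b=b(\rho_1,\rho_2)<t^*$. Let $G_i$ be global in $\rho_i$, of density $\mu_i\ge\mu_0^3$. Then $\dim\ker(A_1-A_2)=\ell$ for some $A_1\in G_1$ and $A_2\in G_2$.
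\end{lem}

\begin{proof}
Let $\mathcal L=\Hom(K/P,Q^\perp)$, fix $M_i\in\rho_i$, and put $M=M_1-M_2$. Let $K_1=M^{-1}(Q^\perp)$ and $P_0=P\cap K_1$, and set
\[
\bar K=K_1/P_0,\qquad \bar W=Q^\perp/M(P_0).
\]
With $z=\dim Q+\dim P_0\le k/10$, we have $\dim\bar K=k-z+b$ and $\dim\bar W=m-z+a$.

For $X\in\mathcal L$, the kernel of $M+X$ lies in $K_1$. The map $M+X$ sends $K_1$ into $Q^\perp$, and it sends $P_0$ onto $M(P_0)$ with a kernel of dimension $a$. Hence it induces a map $\bar M+\bar X:\bar K\to\bar W$, and
\[
\dim\ker(M+X)=a+\dim\ker(\bar M+\bar X).
\]
We therefore need $\bar M+\bar X$ to have rank $h=\dim\bar K-(\ell-a)$. The assumptions on $a$ and $b$ say precisely that $h\le\dim\bar K$ and $h\le\dim\bar W$. Also, $h\ge k/2$.

Let $\phi$ be the indicator of $\{X\in\mathcal L:\rk(\bar M+\bar X)=h\}$, normalized to have mean $1$. The map $X\mapsto\bar X$ restricts $X$ to the subspace $\bar K$ of $K/P$ and composes it with a quotient map. So it is onto $\Hom(\bar K,\bar W)$, and pulling a character back along it preserves its rank. By Lemma~\ref{lem:eigen}, the Fourier coefficients of $\phi$ of rank $d\ge1$ have absolute value at most $8q^{-k\min\{d,k/2\}/8}$. Let $f_i$ be the indicator of $G_i-M_i\subset\mathcal L$. Then
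\begin{multline}\label{eq:fourier}
\mathbb E_{X_1,X_2}\bigl[f_1(X_1)f_2(X_2)\phi(X_1-X_2)\bigr]\\
\ge\mu_1\mu_2-8\sum_{d\ge1}q^{-k\min\{d,k/2\}/8}\|f_1^{=d}\|_2\|f_2^{=d}\|_2 .
\end{multline}

Put $\tau=\sqrt{6tm}\le19\sqrt c\,k$, so that $\mu_i\ge q^{-\tau^2}$. For $1\le d\le\tau$, apply Theorem~\ref{thm:level} with $\eta=\gamma^d\mu_i$ and $4\tau/d\le p<8\tau/d$. For small $c$ this gives
\[
\|f_i^{=d}\|_2^2\le q^{(8C_1+1)d\tau}\gamma^d\mu_i^2\le q^{dk/50}\mu_i^2 .
\]
For the remaining levels, Parseval's identity gives
\[
\sum_{d>\tau}\|f_1^{=d}\|_2\|f_2^{=d}\|_2\le\sqrt{\mu_1\mu_2}\le q^{\tau^2}\mu_1\mu_2 .
\]
So the right side of \eqref{eq:fourier} is at least
\[
\mu_1\mu_2\Bigl(1-8\sum_{d\ge1}q^{-dk/10}-8q^{\tau^2-k\tau/8}\Bigr),
\]
which is positive since $k$ is large and $1\le\tau\le k/16$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cross}}

We refine the two restrictions in turn until their types agree, keeping both families global and keeping $a$ and $b$ fixed.

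\medskip\noindent\textbf{One round.}
Suppose that both orders are at most $k/10$. We describe a round on $G_1$; a round on $G_2$ is symmetric. Fix $M_2\in\rho_2$. Call $A\in\rho_1$ \emph{bad} if $Av=M_2v$ for some $v\in P_2\setminus P_1$, or $A^*\varphi=M_2^*\varphi$ for some $\varphi\in Q_2\setminus Q_1$. There are at most $2q^{k/10}$ such conditions. Each defines either the empty set or a refinement of $\rho_1$ of order $|\rho_1|+1$, whose relative size is at most $q^{-9k/10}$. As $G_1$ is global, the fraction of its members that are bad is at most $2\gamma q^{-8k/10}\le\frac12$.

Partition $\rho_1$ into restrictions of type $(P_1+P_2,Q_1+Q_2)$. In each part, either all maps are bad or none is. So some part without bad maps has $G_1$-density at least $\frac12\mu_{\rho_1}(G_1)$. Pass to this part and globalize, and let $d\ge0$ be the increase in order caused by the globalization. The new $G_1$ is global in the new $\rho_1$, and the density has been multiplied by at least $\gamma^d/2$. The new type contains $(P_2,Q_2)$. Since no map in the new $\rho_1$ is bad, $a$ and $b$ have not changed.

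\medskip\noindent\textbf{Iterating the rounds.}
We alternate between the two families, and stop when the types are equal. After the first round the types are nested, so a later round with $d=0$ is the last one. A round with $d\ge1$ multiplies the density by at least $\gamma^{d/2}$. Let $\Delta$ be the sum of the values of $d$ so far. After every round,
\[
1\ge\mu_{\rho_1}(G_1)\mu_{\rho_2}(G_2)\ge\tfrac14\mu_0^2\gamma^{\Delta/2}.
\]
As $\gamma^s\ge1/\mu_0$ and $\gamma\ge4$, this gives $\Delta\le4s+2$. Both orders are at most $2s+\Delta\le7s\le k/10$, so every round can be carried out, and the process ends. At the end both densities are at least $\mu_0^2/4\ge\mu_0^3$, and Lemma~\ref{lem:sametype} applies. \qed

\section{Density Bump Inside a Star when $n=O(k)$}\label{sec:small}

\begin{prop}\label{prop:small}
Assume \eqref{eq:range1}, and let $F\subset\qb Vk$ be $\ell$-avoiding with $|F|\ge\Sigma$. Then at least $\Sigma/32$ members of $F$ lie in one star, or $n=2k$ and at least $\Sigma/32$ members lie in one dual star.
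\end{prop}

We call a restriction \emph{basic} if it has type $(P,0)$ with $\dim P=t$, or type $(0,Q)$ with $\dim Q=t^*$. Those of the first kind are the nonempty intersections of stars with the chart, and they have density $q^{-tm}$ in the chart. One of the second kind consists of graphs that lie in a fixed subspace of dimension $n-t^*=2k-t$, and it has density
\begin{equation}\label{eq:dual}
q^{-t^*k}=q^{-tm}q^{-(m-k)(k-t)}\le q^{-tm}.
\end{equation}

\begin{lem}\label{lem:cover}
Let $G$ be an $\ell$-avoiding subset of a chart, and let $(G_1,\rho_1)$ be a piece of type $(P,Q)$ with $G_1\subset G$. Consider the $\qb{\dim P}{t}+\qb{\dim Q}{t^*}$ basic restrictions of which $\rho_1$ is a refinement. The members of $G$ that lie in none of them have density less than $\mu_0$ in the chart.
\end{lem}

\begin{proof}
Otherwise, these members contain a piece $(G_2,\rho_2)$. Computing $a$ and $b$ with some $M_2\in G_2$, we find that $a(\rho_1,\rho_2)<t$ and $b(\rho_1,\rho_2)<t^*$. This contradicts Proposition~\ref{prop:cross}.
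\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
By averaging over $W$, there is a chart in which the part $G$ of $F$ has density at least $\mu(F)>q^{-tm}/4$. Note that $\mu_0\le q^{-tm}/8$. So if Lemma~\ref{lem:cover} supplies at most $N$ basic restrictions, then $G$ has density at least $1/(8N)$ in one of them. By \eqref{eq:globalize}, globalizing inside it increases the order by at most $\log_\gamma(8N)$.

Start with a piece in $G$ of order at most $12000t$. It gives $N\le2q^{s^2}$ basic restrictions, each of order at most $12000t$. For small $c$ we have $\log_\gamma(8N)\le100(s^2+4)/k<t$ and $1/(8N)\ge\mu_0$. Hence $G$ contains a piece whose restriction refines a basic restriction, with an increase in order of $e<t$. Choose such a piece with $e$ as small as possible.

Apply Lemma~\ref{lem:cover} to this piece. Since $e<t\le t^*$, all the basic restrictions supplied are of the same kind, and their number is at most $q^{se}$. If $e\ge1$, we obtain a new piece with an increase in order of at most $100(se+3)/k<e$, a contradiction. So $e=0$, and a single basic restriction contains at least $q^{km}q^{-tm}/8>\Sigma/32$ members of $G$. If it is of the second kind, then \eqref{eq:dual} forces $m=k$.
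\end{proof}

\section{Density Bump Inside a Star when $n$ is Large}\label{sec:large}

In this section we assume that
\begin{equation}\label{eq:range2}
(k-2t)\,m\ge30k^2 .
\end{equation}
Then $k\ge3$ and $m\ge30k$. Put
\[
j=k-2t,\qquad u=\lceil j/3\rceil,\qquad x_0=\ell+2u-2,\qquad\epsilon=1/500 ,
\]
and note that $2u\le j+1$, $3u\le j+2$ and $mu\ge10k^2$. The \emph{components} of a family are its connected components in the Grassmann graph.

\begin{prop}\label{prop:large}
Assume \eqref{eq:range2}, and let $F\subset\qb Vk$ be $\ell$-avoiding. There are a $t$-subspace $T$ and a possibly empty union $F_T\subset\St(T)$ of components of $F$ such that:
\begin{enumerate}
\item[(a)] every member of $F$ that meets a member of $F_T$ in dimension at least $\ell$ contains $T$;
\item[(b)] with $\alpha=|F_T|/\Sigma$, we have $|F|\le\bigl(\frac{1+3\alpha}4+3\epsilon\bigr)\,\mu(\partial_\ell F)\,\Sigma$.
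\end{enumerate}
\end{prop}

\subsection{Lowering the intersection one dimension at a time}

\begin{lem}\label{lem:walk}
Let $F$ be $\ell$-avoiding, and let $Y_0,Y_1,\dots,Y_N$ be a random sequence of kernels of $F$ of the same dimension, where $Y_0$ and $N\le k$ are fixed. Suppose that at step $i$ the history of the process determines a hyperplane $Y_i'$ of $Y_i$, and that given the history, $Y_{i+1}$ contains $Y_i'$ and takes no value with probability greater than $R^{-4}$. Put $S_i=Y_0\cap Y_0'\cap\dots\cap Y_{i-1}'$. Then every $Z\in F$ with $\dim(Z\cap Y_0)\ge\ell$ satisfies
\[
\Pr[\dim(Z\cap S_N)<t]\le R^{-2}.
\]
\end{lem}

\begin{proof}
The numbers $\dim(Z\cap Y_i)$ change by at most one in each step, and by Lemma~\ref{lem:kernels}(a) they never equal $\ell$. Hence all of them are at least $t$. Fewer than $R$ of the possible values of $Y_{i+1}$ lie in $Y_i'+Z$. So with probability at least $1-kR^{-3}\ge1-R^{-2}$, we have $Y_{i+1}\cap(Y_i'+Z)=Y_i'$ for all $i$. In this event $Z\cap Y_{i+1}=(Z\cap Y_i)\cap Y_i'$ for all $i$, and hence $Z\cap Y_N=Z\cap S_N$.
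\end{proof}

Call $A\in F$ \emph{anchored} if there is a random subspace $S\subset A$, always of dimension at most $t+u-1$, such that
\begin{equation}\label{eq:anchored}
\Pr[\dim(Z\cap S)<t]\le R^{-2}\quad\text{for every $Z\in F$ with $\dim(Z\cap A)\ge x_0$.}
\end{equation}

\subsection{The core lemma}

\begin{lem}\label{lem:core}
If $F$ is $\ell$-avoiding, then at most $R^{-k}\mu(\partial_\ell F)\Sigma$ of its members are not anchored.
\end{lem}

\begin{proof}
Let $F'$ be the family of members that are not anchored, and assume that it is nonempty. In this proof, kernels and minimal pairs are those of $F'$. A minimal pair $(X,Y)$ has \emph{shape} $(\dim X,\dim Y)$. Let $p(x,d)$ be the number of minimal pairs of shape $(x,d)$, so that $p(k,k)=|F'|$. We say that $(X,Y)$ \emph{lies above} $(X',Y')$ if $X\supset X'$ and $Y\supset Y'$.

A nonempty set $\mathcal P$ of minimal pairs of one shape is \emph{smooth} if for every $(X,Y)\in\mathcal P$ and every hyperplane $X'$ of $X$, there is a hyperplane $Y'$ of $Y$ such that $Y'\cap X=X'$ and at least $R^5$ pairs of $\mathcal P$ lie above $(X',Y')$.

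\medskip\noindent\textbf{Step 1: There is no smooth set of a shape $(x,d)$ with}
\begin{equation}\label{eq:shapes}
d\ge k-2u+2,\qquad d-x\le t+u-1 .
\end{equation}
Suppose that $\mathcal P$ is such a set, and fix $(X_0,Y_0)\in\mathcal P$. We construct a random sequence $(X_i,Y_i)\in\mathcal P$, $0\le i\le x$, such that in the notation of Lemma~\ref{lem:walk}, $S_i\cap X_0$ is a subspace of $X_i$ of dimension $x-i$.

Given $(X_i,Y_i)$ with $i<x$, choose a hyperplane $X_i'$ of $X_i$ that does not contain $S_i\cap X_0$. Let $Y_i'$ be given by smoothness, and let $(X_{i+1},Y_{i+1})$ be a uniformly random pair of $\mathcal P$ above $(X_i',Y_i')$. Since $Y_i'\cap X_i=X_i'$, the space $S_{i+1}\cap X_0=S_i\cap X_0\cap X_i'$ has dimension $x-i-1$ and lies in $X_{i+1}$. Each value of $Y_{i+1}$ occurs in fewer than $R$ of the available pairs, so Lemma~\ref{lem:walk} applies.

Since $S_x\cap X_0=0$, we have $\dim S_x\le d-x\le t+u-1$. Take $A\in F'$ containing $Y_0$. If $\dim(Z\cap A)\ge x_0$, then $\dim(Z\cap Y_0)\ge x_0-(k-d)\ge\ell$. So $S_x$ shows that $A$ is anchored, a contradiction.

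\medskip\noindent\textbf{Step 2: A recursion.}
We claim that if $x\ge1$ and there is no smooth set of shape $(x,d)$, then
\begin{equation}\label{eq:recursion}
p(x,d)\le R\,p(x-1,d)+R^5p(x-1,d-1)+\sum_{i=2}^{d-x+1}q^nR^{i-1}p(x-1,d-i).
\end{equation}
Start with all minimal pairs of shape $(x,d)$, and delete them one by one as follows. While the current set is nonempty it is not smooth, so some $(X,Y)$ and $X'$ violate the definition. Choose a minimal pair $(X',Y')$ with $Y'\subset Y$, charge $(X,Y)$ to it, and delete $(X,Y)$. Let $i=\dim(Y/Y')$. If $i\ge1$, then $X\not\subset Y'$ by the minimality of $(X,Y)$, and so $Y'\cap X=X'$. We bound the number of charges to a fixed $(X',Y')$.
\begin{itemize}
\item If $i=0$, then $Y=Y'$, and there are fewer than $R$ choices for $X$.
\item If $i=1$, then at the time of the first charge fewer than $R^5$ current pairs lie above $(X',Y')$, and all the charges come from these pairs.
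\item If $i\ge2$, there are at most $q^n$ choices for $X$. The pair $(X+Y',Y)$ is minimal, so by Lemma~\ref{lem:kernels}(b) there are then at most $R^{i-1}$ choices for $Y$.
\end{itemize}
This proves \eqref{eq:recursion}. Its right side has at most $k+1\le R$ terms. So for some $i$, we have $p(x,d)\le R^{5+i}p(x-1,d-i)$ with $i\le1$, or $p(x,d)\le q^nR^{5+i}p(x-1,d-i)$ with $i\ge2$. We call the passage to $(x-1,d-i)$ a \emph{short move} in the first case and a \emph{long move} in the second.

\medskip\noindent\textbf{Step 3: Iterating the recursion.}
Start from the shape $(k,k)$. After $a$ short moves and $b$ long moves we are at a shape $(x,d)$ with $x=k-a-b$. There are at most $k$ moves, and their values of $i$ add up to $k-d\le k$. Hence
\begin{equation}\label{eq:unrolled}
|F'|\le R^{6k}q^{nb}p(x,d).
\end{equation}
Put $w=k-d-b$. A long move increases $w$ and a short move does not decrease it, so $b\le w$. As long as $a<t+u$ and $w<u$, we have
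\[
k-d=w+b\le2u-2,\qquad d-x=a-w\le t+u-1,\qquad x\ge k-t-2u+2\ge t+1 ,
\]
and Steps 1 and 2 provide another move. We thus reach a first shape with $a=t+u$ or $w\ge u$. At this shape, $b\le u$ and $d\ge x\ge t$.

If $a=t+u$, we count pairs by first choosing $X$. By Lemma~\ref{lem:kernels}(b),
\[
q^{nb}p(x,d)\le q^{nb}R^kq^{n(x-\ell)}|\partial_\ell F|=R^kq^{n(k-t-u-\ell)}|\partial_\ell F| .
\]
If $w\ge u$, we count pairs by first choosing $Y$. The kernels of dimension $d$ form an $\ell$-avoiding family whose $\ell$-shadow lies in $\partial_\ell F$. By Lemma~\ref{lem:rank},
\[
q^{nb}p(x,d)\le R^{2k}q^{n\max\{k-t-w-\ell,\ b\}}|\partial_\ell F|\le R^{2k}q^{n(k-t-u-\ell)}|\partial_\ell F| ,
\]
where we used $b\le u\le j+1-u=k-t-u-\ell$. In both cases, \eqref{eq:unrolled} and $|\partial_\ell F|\le q^{n\ell}\mu(\partial_\ell F)$ give
\[
|F'|\le R^{8k}q^{n(k-t-u)}\mu(\partial_\ell F)\le R^{9k}q^{-mu}q^{m(k-t)}\mu(\partial_\ell F)\le R^{-k}\mu(\partial_\ell F)\Sigma .\qedhere
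\]
\end{proof}

\subsection{Large families have a rich subfamily}

A $(k-1)$-subspace is \emph{heavy in $H$} if it lies in at least $R^4$ members of $H$. A nonempty family $H\subset\qb Vk$ is \emph{rich} if for every $A\in H$, the hyperplanes of $A$ that are heavy in $H$ intersect in a subspace of dimension at most $t$. (The empty intersection is $A$.)

\begin{lem}\label{lem:rich}
If $F$ is $\ell$-avoiding and has no rich subfamily, then $|F|\le\epsilon\,\mu(\partial_\ell F)\Sigma$.
\end{lem}

\begin{proof}
By repeatedly deleting a member that violates richness, we can order $F$ and choose a $(t+1)$-subspace $U_A$ of each $A\in F$ with the following property. Every hyperplane of $A$ that does not contain $U_A$ lies in fewer than $R^4$ members from $A$ onwards.

For each anchored $A$, fix a random subspace $S$ as in \eqref{eq:anchored}. Call a flag $X\subset A$ with $\dim X=x_0$ \emph{good} if $A$ is an anchored member of $F$, $X\cap U_A=0$, and $\Pr_S[X\cap S=0]>R^{-2}$.

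Fix an anchored $A$, and choose $X\subset A$ at random. We have $x_0+(t+1)\le k-1$ and $x_0+(t+u-1)\le k-2$. So $X$ meets $U_A$ nontrivially with probability at most $\frac12$, and it meets $S$ nontrivially with probability at most $\frac14$. By Markov's inequality, the last condition in the definition fails for at most a third of the $X$. Thus $X\subset A$ is good with probability at least $\frac16$.

Now fix $X$, and let $H_X=\{A/X: X\subset A\text{ is good}\}$. If $A/X,Z/X\in H_X$, then by \eqref{eq:anchored} some value of $S\subset A$ satisfies both $X\cap S=0$ and $\dim(Z\cap S)\ge t$. So $H_X$ is $t$-intersecting. We claim that
\begin{equation}\label{eq:link}
\mu(H_X)\le R^5q^{-(t+1)m}.
\end{equation}
By Lemma~\ref{lem:nontrivial}, we may assume that all members of $H_X$ contain a $t$-subspace $Y/X$. Put $y=\dim Y=x_0+t$. For $A/X\in H_X$ we have $U_A\not\subset Y$, since $\dim(X+U_A)=y+1$. Assign to $A$ one of its hyperplanes that contains $Y$ but not $U_A$. By considering the first member to which a hyperplane is assigned, we see that it is assigned fewer than $R^4$ times. Hence
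\[
|H_X|\le R^4\qb{n-y}{k-y-1}=R^4\frac{[k-y]}{[m+1]}\qb{n-y}{k-y}\le R^5q^{-m}\cdot q^{-tm}\qb{n-x_0}{k-x_0},
\]
which proves \eqref{eq:link}.

Finally, we estimate in two ways the probability that a uniformly random flag in $V$ is good. Since $\mu(\partial_{x_0}F)\le\mu(\partial_\ell F)$, the anchored members have density at most $6R^5q^{-(t+1)m}\mu(\partial_\ell F)$. Their number is therefore at most $24R^5q^{-m}\mu(\partial_\ell F)\Sigma$. Adding the bound of Lemma~\ref{lem:core} completes the proof, as $R^{-k}+24R^{-25}\le2^{-9}+24\cdot8^{-25}<\epsilon$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:large}}

Call two members of $F$ \emph{close} if they meet in dimension at least $\ell$, and hence at least $t$. Along a path in the Grassmann graph, the dimension of the intersection with a fixed subspace changes by at most one in each step. So a member that is close to $A$ is close to the whole component of $A$. Call a component \emph{centered} if it contains a member of a rich subfamily of $F$.

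\medskip\noindent\textbf{Finding the centers.}
Let $H\subset F$ be rich, let $A\in H$, and let $\mathcal C$ be the component of $A$ in $F$. Let $T$ be the intersection of all members of $F$ that are close to $A$. This subspace depends only on $\mathcal C$ and lies in every member of $\mathcal C$. We call it the \emph{center} of $\mathcal C$, and we claim that $\dim T=t$.

Every heavy hyperplane of $A$ is the intersection of two members of $\mathcal C$, so $\dim T\le t$. For the converse, we walk in $H$ for $k-t$ steps, starting from $Y_0=A$. While $\dim S_i>t$, some heavy hyperplane $Y_i'$ of $Y_i$ does not contain $S_i$. We let $Y_{i+1}$ be a uniformly random member of $H(Y_i')$. Then $\dim S_{k-t}=t$, so by Lemma~\ref{lem:walk}, each member close to $A$ contains $S_{k-t}$ with probability at least $1-R^{-2}$. Now $T$ is the intersection of $A$ with at most $k$ such members, and $kR^{-2}<1$. Hence $T$ contains some value of $S_{k-t}$, and the claim follows.

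\medskip\noindent\textbf{Comparing the shadows.}
For a $t$-subspace $T$, let $F_T$ be the union of the centered components with center $T$, and let $\alpha_T=|F_T|/\Sigma$. Each $F_T$ satisfies (a) by the definition of the center. If a member of $F_T$ is close to a member of a component $\mathcal C'$ with center $T'$, then all members of $\mathcal C'$ contain $T+T'$. We saw above that their intersection has dimension at most $t$, so $T=T'$. Thus the shadows $\partial_\ell F_T$ are pairwise disjoint.

A random $\ell$-subspace $L$ of $V$ meets $T$ trivially with probability at least $1-\epsilon$. Given this, its image in $V/T$ is uniform, and $L\in\partial_\ell F_T$ whenever the image lies in $\partial_\ell(F_T/T)$. Let $\alpha=\max_T\alpha_T$. Since $k-t-\ell\ge2$, Lemma~\ref{lem:expansion} gives
\[
\mu(\partial_\ell F_T)\ge(1-\epsilon)\frac{4\alpha_T}{1+3\alpha_T}\ge(1-\epsilon)\frac{4\alpha_T}{1+3\alpha}.
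\]
Summing over $T$, we get $\sum_T\alpha_T\le(\frac{1+3\alpha}4+2\epsilon)\mu(\partial_\ell F)$. The family $F\setminus\bigcup_TF_T$ has no rich subfamily, so Lemma~\ref{lem:rich} yields (b) for a subspace $T$ with $\alpha_T=\alpha$. \qed

\section{Proof of the Main Theorem}\label{sec:main}

Let $c\le\frac14$ be the constant in \eqref{eq:range1}, and put $C=60/c^2$. Suppose that $(k-2t)n\ge Ct^2$. If \eqref{eq:range2} fails, then $Ct^2\le2(k-2t)m<60k^2$, so $t\le ck$. In that case $k-2t\ge k/2$, and hence $m<60k$. Thus one of \eqref{eq:range1} and \eqref{eq:range2} holds.

Stars, and dual stars when $n=2k$, are $t$-intersecting and have size $\Sigma$. It remains to show that every $\ell$-avoiding family $F$ with $|F|\ge\Sigma$ is one of these.

\medskip\noindent\textbf{Case 1: \eqref{eq:range1} holds.}
When $n=2k$, passing to annihilators preserves the dimensions of intersections and exchanges stars with dual stars. So by Proposition~\ref{prop:small} we may assume that $F_1=F\cap\St(T)$ has at least $\Sigma/32$ members, for some $T$. Let $F_2=F\setminus\St(T)$, and suppose that $F_2\ne\emptyset$.

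We first bound $|F_2|$. A random linear map $V\to\Fq^k$ is injective on a given $k$-subspace with probability at least $\frac14$. Given this, it is injective on a second one with probability at least $\frac14$. Taking $W$ to be its kernel, we find a chart that contains at least a $\frac1{16}$ fraction of the pairs in $F_1\times F_2$, and hence at least a $\frac1{16}$ fraction of each family. The intersection of $\St(T)$ with this chart is a basic restriction of size $q^{(k-t)m}\le\Sigma$. In it, $F_1$ has density at least $1/512\ge1/\gamma$, so it is global and forms a piece. By Lemma~\ref{lem:cover},
\[
|F_2|<16\mu_0q^{km}=16q^{(k-2t)m}.
\]

Next we count the members of $\St(T)$ excluded by a single $B\in F_2$. Choose an $\ell$-subspace $L$ with $B\cap T\subset L\subset B$, and put $Y=T+L$. Then $Y\cap B=L$ and $y=\dim Y\le2t-1$. The image of $B$ in $V/Y$ lies in some $m$-subspace, and this subspace has $q^{(k-y)m}$ complements $A/Y$. Each of them gives a member $A$ of $\St(T)$ with $A\cap B=L$, so that $A\notin F$. Therefore
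\[
|F|<\Sigma-q^{(k-2t+1)m}+16q^{(k-2t)m}<\Sigma,
\]
a contradiction. Hence $F_2=\emptyset$ and $F=\St(T)$.

\medskip\noindent\textbf{Case 2: \eqref{eq:range2} holds.}
Take $T$, $F_T$ and $\alpha$ from Proposition~\ref{prop:large}, and put $\kappa=1-\alpha$. Since $|F|\ge\Sigma$, part (b) gives $\kappa\le4\epsilon$. Split the rest of $F$ into
\[
F_1=(F\cap\St(T))\setminus F_T,\qquad F_2=F\setminus\St(T).
\]

As $F_T$ is a union of components, no member of $F_1/T$ shares a hyperplane with a member of $F_T/T$. By Lemma~\ref{lem:expansion} in $V/T$,
\[
\frac{|F_1|}{\Sigma}\le1-\mu\bigl(\partial_{k-t-1}(F_T/T)\bigr)\le\frac{\kappa/2}{\alpha+\kappa/2}\le0.51\kappa .
\]

By part (a), the shadows $\partial_\ell F_2$ and $\partial_\ell F_T$ are disjoint. Choose a random $\ell$-subspace $L$ of $V$, and then a random $\ell$-subspace $\bar L$ of $V/T$ that contains the image of $L$. By symmetry, $\bar L$ is uniform. If $\bar L\in\partial_\ell(F_T/T)$, then $L\in\partial_\ell F_T$. So Lemma~\ref{lem:expansion} gives
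\[
\mu(\partial_\ell F_2)\le1-\mu\bigl(\partial_\ell(F_T/T)\bigr)\le\frac{\kappa/4}{\alpha+\kappa/4}\le0.26\kappa .
\]
Applying Proposition~\ref{prop:large}(b) to $F_2$, we get $|F_2|\le(1+3\epsilon)\cdot0.26\kappa\Sigma\le0.27\kappa\Sigma$. Altogether,
\[
\Sigma\le|F|\le(1-\kappa+0.51\kappa+0.27\kappa)\Sigma .
\]
Hence $\kappa=0$ and $F=\St(T)$. Theorem~\ref{thm:main} follows. \qed

\end{document}
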